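\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.45in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\Dec}{\mathcal S}
\newcommand{\nset}{{\underline n}}
\newcommand{\sm}{\setminus}

\title[Decompositions of multiple vector bundles]{Multiple vector bundles: a short proof of the decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heuer and Jotz Lean proved that every $n$-fold or $\infty$-fold vector
bundle is isomorphic to a decomposed one. This paper gives a short
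proof of their theorem. We show that a decomposition amounts to a
family of multilinear projections onto the cores, and we obtain each
projection as a mixed partial derivative of an arbitrary smooth
extension of the identity of the core. The projections need not be
compatible with one another, so one argument covers both the finite
and the infinite case. Triple vector bundles serve as an illustration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Double vector bundles first appeared in the work of Pradines
\cite{Pr77}, who described them by charts. In the intrinsic
description of Mackenzie \cite{Ma92}, a double vector bundle is a
commutative square
\[
\begin{tikzcd}
D\ar[r,"p_B"]\ar[d,"p_A"'] & B\ar[d]\\
A\ar[r] & M
\end{tikzcd}
\]
of vector bundles in which the projection, zero section, addition and
scalar multiplication of either structure on $D$ are vector bundle
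morphisms for the other. The elements of $D$ with both projections
zero form a vector bundle $C\to M$, the \emph{core}. The two
descriptions agree because $D$ admits a \textbf{decomposition}, that
is, an isomorphism $A\times_MB\times_MC\to D$ which is the identity on
$A$, $B$ and $C$. An elementary proof is due to del Carpio-Marek
\cite{dCM15}.

A multiple vector bundle is a cube of manifolds $E_I$, of finite or
infinite dimension, whose squares are double vector bundles. Each node
$E_I$ contains a core $A_I$, which is a vector bundle over
$M=E_\emptyset$. The main theorem of Heuer and Jotz Lean \cite{HJ20}
says that every multiple vector bundle has a linear splitting and,
more strongly, a decomposition, which identifies each node $E_S$ with
the fibered product of the $A_I$ for $I\subseteq S$. Their proof builds
maps \emph{into} $E_S$. Such maps have to be matched on the faces of
the cube and on all its iterated cores, and this matching takes up much
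of the work.

We build maps \emph{out of} the nodes instead. Take any smooth map
$f\colon E_I\to A_I$ over $M$ that is the identity on $A_I$. Write
$h^i_t$, $i\in I$, for the scalar multiplications of $E_I$, and set
\[
r_I(e)=\Bigl(\prod_{i\in I}\frac{\partial}{\partial t_i}\Bigr)\Big|_{t=0}
f\Bigl(\Bigl(\prod_{i\in I}h^i_{t_i}\Bigr)e\Bigr).
\]
This map is linear in every direction and is still the identity on
$A_I$. We prove that the maps $r_I$, chosen independently of each
other, are the components of the inverse of a decomposition. Beyond the
definitions, the proof uses only a partition of unity, the symmetry of
partial derivatives and linear algebra in vector bundles.

\subsection{Outline of the paper}
Section \ref{sec_def} recalls the definitions and shows that the cores
are vector bundles. Section \ref{sec_dec} proves the main result,
Theorem \ref{main}, for $n$-fold and $\infty$-fold vector bundles
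together. These two sections contain the whole proof and rely on no
earlier result about multiple vector bundles. Section \ref{sec_infty}
deduces the statements of \cite{HJ20} about prescribed faces and towers
of decompositions. Section \ref{sec_triple} writes out the case $n=3$.

\subsection{Relation with other work}
Two routes to the theorem for arbitrary $n$ are known to us. The one in
\cite{HJ20} establishes the surjectivity onto the $n$-pullback and the
multiple vector bundle structures of the higher cores. It then
constructs splittings by nested inductions in local frames, glues them,
and assembles splittings of the iterated cores into a decomposition. A
gap in the last step is filled in \cite{HJ23}. The $\infty$-fold case
follows by a colimit argument. The other route, for finite $n$, first
constructs homogeneous local coordinates for commuting scalar
multiplications, following Grabowski and Rotkiewicz \cite{GR09,GR12}.
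It then globalises by an argument of Batchelor--Gaw\k{e}dzki type; see
\cite{BGG16} and \cite[Theorem 2.5]{Me22}. The proof below needs no
$n$-pullback, higher cores, homogeneous atlas or colimit.

The closest earlier argument is the proof for $n=2$ by Meinrenken and
Pike \cite[Appendix A]{MP21}. They choose a section of
$D\to A\times_MB$ that is linear in one direction, and make it linear in
the other with the normal bundle functor. We owe to them the idea of
gaining linearity by differentiating an arbitrary choice. Taylor
coefficients of scalar multiplications are also the basic tool of
\cite{GR12}, and the rescaling that ends the proof of Theorem
\ref{equiv} is the one in \cite[Theorem 2.1]{GR09}. For $n=2$, Theorem
\ref{equiv} is a form of the description of decompositions by
double-linear functions due to Chen, Liu and Sheng \cite{CLS14}; see
also \cite[Section 3]{MP21}. Our contribution is to apply the
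differentiation to projections onto the cores. For $n\geq3$ a splitting
no longer determines a decomposition, whereas these projections do, and
they do so without any compatibility condition.

\subsection{Preparation: the argument for a double vector bundle}
The case $n=2$ shows all the steps. Let $h^A_s$ and $h^B_t$ be the
scalar multiplications of $D$ over $A$ and over $B$. Extend $\id_C$ to a
smooth map $f\colon D\to C$ over $M$, and let
\[
r(d)=\frac{\partial^2}{\partial s\,\partial t}\Big|_{s=t=0}f(h^A_sh^B_t\,d).
\]
Either derivative can be taken last, so $r$ is linear over $A$ and over
$B$. Moreover $r=\id$ on $C$. Now view
$(p_A,p_B,r)\colon D\to A\times_MB\times_MC$ as a morphism of vector
bundles over $A$. Over the zero section of $A$ it is the identity of
$B\oplus C$, so it is invertible near the zero section. It commutes
with $h^B_t$, which contracts $A$ to the zero section as $t\to0$, so it
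is invertible everywhere.

\section{Multiple vector bundles: definition and cores}\label{sec_def}

Manifolds are Hausdorff and second countable. Throughout, $N$ is either
$\nset=\{1,\ldots,n\}$ or $\N=\{1,2,\ldots\}$, and $I$, $J$, $S$ denote
\emph{finite} subsets of $N$. We abbreviate $S\sm\{i\}$ to $S\sm i$.

\subsection{Multiple vector bundles}
The cube category $\square^N$ has the finite subsets of $N$ as objects,
with one arrow $S\to J$ whenever $J\subseteq S$.

\begin{mydef}[\cite{HJ20}; see \cite{GM12} for finite $N$]
A \textbf{multiple vector bundle} is a functor $\E$ from $\square^N$ to
smooth manifolds, with nodes $E_S$ and maps $p^S_J\colon E_S\to E_J$,
such that each $p^S_{S\sm i}$, $i\in S$, is a vector bundle and each
square $(E_S;E_{S\sm i},E_{S\sm j};E_{S\sm\{i,j\}})$, $i\neq j\in S$, is
a double vector bundle. It is called \textbf{$n$-fold} if $N=\nset$ and
\textbf{$\infty$-fold} if $N=\N$.
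\end{mydef}

We put $M=E_\emptyset$ and write $q$ for any of the maps
$p^S_\emptyset$. The vector bundle structure $E_S\to E_{S\sm i}$ is
called \emph{direction $i$}. Its addition is $+_i$, and its
multiplication by $t\in\R$ is $h^i_t$. A vector bundle morphism for
these structures is said to be \emph{linear in direction $i$}. A
\textbf{morphism} of multiple vector bundles is a natural transformation
$\tau$ such that $\tau(S)$ is linear in every direction $i\in S$.

For $i\neq j\in S$, the axioms of a double vector bundle say the
following.
\begin{enumerate}
\item[(D1)] The projection $E_S\to E_{S\sm j}$ and the zero section
$E_{S\sm j}\to E_S$ are linear in direction $i$, over the projection and
the zero section of $E_{S\sm i}\to E_{S\sm\{i,j\}}$.
\item[(D2)] The map $h^j_t\colon E_S\to E_S$ is linear in direction $i$,
over $h^j_t\colon E_{S\sm i}\to E_{S\sm i}$. In particular,
$h^i_sh^j_t=h^j_th^i_s$.
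\item[(D3)] $(e_1+_je_2)+_i(e_3+_je_4)=(e_1+_ie_3)+_j(e_2+_ie_4)$
whenever the four inner sums are defined.
\end{enumerate}

By (D1) the zero sections commute. They therefore identify $E_J$, for
$J\subseteq S$, with a well-defined closed embedded submanifold of
$E_S$. \emph{We make this identification from now on.} For $i\in J$ the
inclusion is linear in direction $i$, again by (D1), so $+_i$ and
$h^i_t$ have the same meaning on $E_J$ and on $E_S$. For $i\in S\sm J$,
the map $h^i_t$ fixes $E_J\subseteq E_{S\sm i}$ pointwise. The maps
$\pi_i:=h^i_0=p^S_{S\sm i}$ are commuting idempotents of $E_S$, and
\begin{equation}\label{faces}
p^S_J=\prod_{i\in S\sm J}\pi_i,\qquad
E_J=\{e\in E_S\mid \pi_ie=e\text{ for all }i\in S\sm J\}.
\end{equation}
Since $\pi_ih^i_t=\pi_i$, we also have $q\circ h^i_t=q$.

\subsection{Decomposed multiple vector bundles}
Let $\A=(A_I)_I$ be a family of vector bundles over $M$ with
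$A_\emptyset=M$. The \textbf{decomposed} multiple vector bundle $\E^\A$
has the fibered products
\[
E^\A_S=\prod^M_{I\subseteq S}A_I
\]
as its nodes. Its projections forget factors, and its operations in
direction $i$ act on the factors $A_I$ with $i\in I$. Keeping only the
factors $A_{\{i\}}$ gives the \textbf{vacant} multiple vector bundle
$\overline{\E^\A}$, with nodes $\prod^M_{i\in S}A_{\{i\}}$. Inserting
zeros in the other factors is a monomorphism
$\iota\colon\overline{\E^\A}\to\E^\A$.

\subsection{Cores}
The \textbf{core} of the node $E_I$ of a multiple vector bundle is
\[
A_I=\{e\in E_I\mid \pi_ie\in M\text{ for all }i\in I\}.
\]
Thus $A_\emptyset=M$ and $A_{\{i\}}=E_{\{i\}}$. These are the
\emph{building bundles} $E^I_I$ of \cite{HJ20}. In a decomposed multiple
vector bundle, the core of $E^\A_I$ is the factor $A_I$.

\begin{lemma}\label{cores}
Let $k\in S$, and let $F\to M$ be the restriction of the vector bundle
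$E_S\to E_{S\sm k}$ to $M\subseteq E_{S\sm k}$.
\begin{enumerate}
\item[(a)] The cores $A_I$ with $k\in I\subseteq S$ are vector
subbundles of $F$, and
\[
F=\bigoplus_{k\in I\subseteq S}A_I.
\]
\item[(b)] The resulting vector bundle structure on $A_I\to M$ is the
same for all $k\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (D2), the maps $\pi_i$ with $i\in S\sm k$ restrict to commuting
idempotent vector bundle endomorphisms of $F$ over $\id_M$. Hence $F$ is
the direct sum of the images of the idempotents
\[
P_I=\prod_{i\in I\sm k}(1-\pi_i)\prod_{i\in S\sm I}\pi_i,
\qquad k\in I\subseteq S.
\]
These images are subbundles, because the rank of an idempotent equals
its trace and so is locally constant. A vector $e\in F$ lies in the
image of $P_I$ if and only if $\pi_ie=e$ for $i\in S\sm I$ and $\pi_ie$
lies in the zero section $M$ of $F$ for $i\in I\sm k$. The condition
$e\in F$ itself says that $\pi_ke\in M$. By \eqref{faces}, the image is
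therefore $A_I$.

(b) This is the usual Eckmann--Hilton argument. Let $i\neq k$ be in $I$
and let $a,a'\in A_I$ lie over $m\in M$. The point $m$ is the zero
vector in both directions, so (D3) gives
\[
a+_ia'=(a+_km)+_i(m+_ka')=(a+_im)+_k(m+_ia')=a+_ka'.
\]
It follows that $h^i_ta=h^k_ta$ for rational $t$, and by continuity for
all $t$.
\end{proof}

By (a), each $A_I$ is a closed embedded submanifold of $E_I$. If $M$ is
disconnected and the bundles in $\E$ have constant rank, then (a) also
shows, by induction on $\#I$, that the $A_I$ have constant rank.

\section{Splittings and decompositions}\label{sec_dec}

In this section $\E$ is an $n$-fold or $\infty$-fold vector bundle, and
$\A=(A_I)_I$ is the family of its cores.

\subsection{Decompositions and core projections}

\begin{mydef}[\cite{HJ20}]
A \textbf{linear splitting} of $\E$ is a monomorphism
$\Sigma\colon\overline{\E^\A}\to\E$ with
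$\Sigma(\{i\})=\id_{E_{\{i\}}}$ for all $i$. A \textbf{decomposition} of
$\E$ is an isomorphism $\Dec\colon\E^\A\to\E$ such that $\Dec(I)$
restricts to the identity on $A_I$ for all $I$.
\end{mydef}

\begin{mydef}
A \textbf{core projection} of $E_I$ is a smooth map $r_I\colon E_I\to A_I$
over $M$ that is the identity on $A_I$ and is, for each $i\in I$, a
vector bundle morphism from $E_I\to E_{I\sm i}$ to $A_I\to M$.
\end{mydef}

For $\#I\leq1$ the only core projection is the identity.

\begin{thm}\label{equiv}
Let $(r_I)_I$ be any family of core projections, one for each $I$. Then
the maps
\begin{equation}\label{Phi}
\Phi(S)\colon E_S\to E^\A_S,\qquad
e\mapsto\bigl(r_I(p^S_Ie)\bigr)_{I\subseteq S},
\end{equation}
form an isomorphism $\Phi\colon\E\to\E^\A$, and $\Phi^{-1}$ is a
decomposition of $\E$. Every decomposition arises in this way from
exactly one family.
\end{thm}

\begin{proof}
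\emph{$\Phi$ is a morphism.} It is natural because
$p^S_I=p^J_I\circ p^S_J$ for $I\subseteq J\subseteq S$. Let $k\in S$.
The components of $\Phi(S)$ with $k\notin I$ factor through
$p^S_{S\sm k}$. Those with $k\in I$ are linear in direction $k$, by (D1)
and the linearity of $r_I$. So $\Phi(S)$ is linear in direction $k$.

\emph{$\Phi(S)$ restricts on $A_J$, $J\subseteq S$, to the inclusion of
the factor $A_J$.} Let $a\in A_J$. The $J$-component of $\Phi(S)(a)$ is
$r_J(a)=a$. Let $I\neq J$. If there is $j\in J\sm I$, then
$p^S_Ia=p^S_I\pi_ja$ lies in $M$. Otherwise there is $i\in I\sm J$, and
$p^S_Ia=p^S_I\pi_ia=\pi_ip^S_Ia$ is a zero vector in direction $i$. In
both cases $r_I(p^S_Ia)$ is zero.

\emph{$\Phi(S)$ is a diffeomorphism.} We use induction on $\#S$,
starting from $\Phi(\emptyset)=\id_M$. Choose $k\in S$. In direction
$k$, the map $\Phi(S)$ is a vector bundle morphism over the
diffeomorphism $\Phi(S\sm k)$, so it suffices to show that it is
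bijective on every fiber. Let $U\subseteq E_{S\sm k}$ be the open set of
points over which it is bijective. By Lemma \ref{cores}(a) and the
previous step, $\Phi(S)$ restricts over $M$ to the identity of
$\bigoplus_{k\in I\subseteq S}A_I$. Hence $M\subseteq U$.

Put $H_t=\prod_{i\in S\sm k}h^i_t$. For $t\neq0$, (D2) shows that $H_t$
is an automorphism of the vector bundle in direction $k$, both on $E_S$
and on $E^\A_S$. Since $\Phi$ is a morphism, it commutes with $H_t$.
Thus $b\in U$ if and only if $H_tb\in U$. But for every
$b\in E_{S\sm k}$ we have $H_tb\to q(b)\in M\subseteq U$ as $t\to0$.
Therefore $U=E_{S\sm k}$, and the induction is complete.

So $\Phi$ is an isomorphism, and by the second step $\Phi^{-1}$ is a
decomposition. Conversely, let $\Dec$ be a decomposition. Then
$r_I=\pr_{A_I}\circ\,\Dec(I)^{-1}$ is a core projection, and the
naturality of $\Dec^{-1}$ says that $\Dec^{-1}$ is given by \eqref{Phi}.
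The family is unique because $r_I$ is a component of $\Phi(I)$.
\end{proof}

\subsection{Existence of decompositions}

\begin{prop}\label{exist}
Every node $E_I$ has a core projection.
\end{prop}

\begin{proof}
We may assume $I\neq\emptyset$. Smooth maps $E_I\to A_I$ over $M$ are
the same as sections of the pullback bundle $q^!A_I\to E_I$. The
identity of $A_I$ is such a section along the closed embedded
submanifold $A_I\subseteq E_I$. Extending it locally and using a
partition of unity, we obtain a smooth map $f\colon E_I\to A_I$ over $M$
with $f|_{A_I}=\id$.

For $t\in\R^I$ put $h_t=\prod_{i\in I}h^i_{t_i}$. If $e\in E_I$ lies
over $m\in M$, then $t\mapsto f(h_te)$ takes values in the single vector
space $A_I(m)$. So
\begin{equation}\label{formula}
r_I(e)=\Bigl(\prod_{i\in I}\frac{\partial}{\partial t_i}\Bigr)\Big|_{t=0}f(h_te)
\end{equation}
defines a smooth map $r_I\colon E_I\to A_I$ over $M$. For $a\in A_I$,
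Lemma \ref{cores}(b) gives $f(h_ta)=h_ta=\bigl(\prod_{i\in I}t_i\bigr)a$,
and hence $r_I(a)=a$.

Now fix $i\in I$ and a fiber $V$ of $E_I\to E_{I\sm i}$, lying over
$m\in M$. The maps $h^j_{t_j}$ commute, and so do the partial
derivatives. We may therefore take the derivative in $t_i$ last. This
gives
\[
r_I(e)=\frac{d}{ds}\Big|_{s=0}u(h^i_se)\qquad\text{for }e\in V,
\]
where $u\colon V\to A_I(m)$ is the smooth map defined by \eqref{formula}
with $t_i=1$ and without the derivative in $t_i$. As $h^i_s$ is the
scalar multiplication of the vector space $V$, this says that $r_I|_V$
is the differential of $u$ at the origin of $V$. In particular,
$r_I|_V$ is linear.
\end{proof}

\begin{thm}\label{main}
Every $n$-fold vector bundle and every $\infty$-fold vector bundle
admits a decomposition and a linear splitting.
\end{thm}

\begin{proof}
Choose a core projection for each $I$ by Proposition \ref{exist}.
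Theorem \ref{equiv} gives a decomposition $\Dec$, and $\Dec\circ\iota$
is a linear splitting.
\end{proof}

\section{Faces and towers of decompositions}\label{sec_infty}

The \emph{$I$-face} of $\E$ is its restriction to the subsets of $I$. It
is a $\#I$-fold vector bundle. In \cite{HJ20}, control over the faces
drives the induction and the passage to $N=\N$. Here it comes afterwards,
from the independence of the core projections.

\begin{cor}\label{extend}
Let $\mathcal K$ be a collection of finite subsets of $N$ that is closed
under taking subsets. Suppose that decompositions $\Dec^I$ of the
$I$-faces are given for $I\in\mathcal K$, and that $\Dec^I$ restricts to
$\Dec^J$ for $J\subseteq I$. Then some decomposition of $\E$ restricts
to all the $\Dec^I$. The same holds for linear splittings $\Sigma^I$ in
place of decompositions.
\end{cor}

\begin{proof}
For decompositions, take $r_I=\pr_{A_I}\circ\,\Dec^I(I)^{-1}$ for
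$I\in\mathcal K$, choose the other core projections freely, and apply
Theorem \ref{equiv}.

For splittings, start from any family $(r_I)_I$. For $I\in\mathcal K$
with $\#I\geq2$, let
$\sigma_I(e)=\Sigma^I(I)\bigl((p^I_{\{i\}}e)_{i\in I}\bigr)$. The map
$\sigma_I\colon E_I\to E_I$ is linear in every direction, sends $A_I$
into $M$, and fixes the image of $\Sigma^I(I)$ pointwise. Hence
$r_I-r_I\circ\sigma_I$ is a core projection that vanishes on this image.
Use it in place of $r_I$. Then $\Phi\circ\Sigma^I=\iota$ on each face
$I\in\mathcal K$, so $\Phi^{-1}\circ\iota$ is the required splitting.
\end{proof}

Let now $\E$ be an $\infty$-fold vector bundle. A \emph{tower of
decompositions} is a sequence of decompositions of the $\nset$-faces,
$n\in\N$, each of which restricts to the previous one. Since morphisms
preserve zero sections, this is the condition expressed by a commutative
diagram in \cite[Section 4]{HJ20}.

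\begin{cor}
Towers of decompositions of $\E$ exist, and each tower is the
restriction of a unique decomposition of $\E$.
\end{cor}

\begin{proof}
The decomposition in Theorem \ref{main} restricts to a tower. Every
finite subset of $\N$ lies in some $\nset$. So a tower prescribes
compatible decompositions of all the $I$-faces, and Corollary
\ref{extend} gives a decomposition of $\E$, all of whose components are
prescribed.
\end{proof}

\section{Example: triple vector bundles}\label{sec_triple}

For $n=3$ we write $E_{12}$ for $E_{\{1,2\}}$, and so on. By Theorem
\ref{equiv}, a decomposition consists of four unrelated choices: core
projections $r_{12}$, $r_{13}$, $r_{23}$ of the three double vector
bundles $E_{12}$, $E_{13}$, $E_{23}$, and a core projection $r_{123}$ of
the total space. The top map of its inverse is
\[
e\mapsto\bigl(\pi_2\pi_3e,\ \pi_1\pi_3e,\ \pi_1\pi_2e,\
r_{12}(\pi_3e),\ r_{13}(\pi_2e),\ r_{23}(\pi_1e),\ r_{123}(e)\bigr).
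\]

To see what \eqref{formula} does, suppose that $\E$ is already
decomposed, and let
$e=(a_1,a_2,a_3,a_{12},a_{13},a_{23},a_{123})$ lie over $m\in M$. Then
\[
h_te=(t_1a_1,\ t_2a_2,\ t_3a_3,\ t_1t_2a_{12},\ t_1t_3a_{13},\
t_2t_3a_{23},\ t_1t_2t_3a_{123}).
\]
The coefficient of $t_1t_2t_3$ in the Taylor expansion of $f(h_te)$ is
\[
r_{123}(e)=a_{123}+f''(a_1,a_{23})+f''(a_2,a_{13})+f''(a_3,a_{12})
+f'''(a_1,a_2,a_3),
\]
where $f''$ and $f'''$ are the derivatives of $f$ at the origin of the
fiber over $m$. There is one term for each partition of $\{1,2,3\}$, as
in the description of statomorphisms in \cite{GM12}. Formula
\eqref{formula} selects these terms without a decomposition being known
in advance.

\end{document}
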